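\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\res}{\mathop{\mathrm{res}}\nolimits}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{On the linearization of the invariant manifolds and the quadratic ansatz for the Lax pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habibullin and Khakimova proposed to derive a Lax pair from a quadratic invariant manifold of the linearized equation, and found in examples that this manifold can be made linear. We prove general linearization theorems. For an arbitrary scalar evolution equation of order at least two, an irreducible quadratic manifold containing the square of the highest derivative becomes linear after one differentiation. For an equation with a weakly nonlocal recursion operator, independent Lenard chains and infinitely many canonical conservation laws, no ansatz is needed. Every analytic invariant manifold of any order, once its first integrals are fixed, is locally a group orbit inside a linear invariant manifold. As an application we find all second order manifolds not solvable by quadratures for the KdV equation and two equations of Svinolupov and Sokolov. All of them are quadrics.
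\end{abstract}

\maketitle

\eqnobysec

\section{Introduction}

Much of the structure of an integrable evolution equation
\begin{equation}\label{eq}
u_t=f(u,u_1,\dots,u_n),\qquad u_j=D^ju,\quad n\geq2,
\end{equation}
can be read off from its linearization
\begin{equation}\label{lin}
U_t=f_*U,\qquad f_*=\sum_{j=0}^n\frac{\partial f}{\partial u_j}D^j .
\end{equation}
Throughout, $D$ and $D_t$ are the total derivatives in $x$ and $t$. Following \cite{HKP,HK,HKS}, we say that an ordinary differential equation
\begin{equation}\label{man}
U_m=F(x,t,U,U_1,\dots,U_{m-1};u,u_1,\dots,u_k)
\end{equation}
defines an {\it invariant manifold} of order $m$ if $D^m(f_*U)=D_tF$ by virtue of (\ref{eq})--(\ref{man}), identically in $x,t,U,\dots,U_{m-1}$ and all the $u_j$. The manifolds of order zero are the local symmetries.

Habibullin and Khakimova \cite{HK} construct a Lax pair in two steps. They find an invariant manifold given by a quadratic form, and then look for a substitution which makes it linear. For the KdV equation
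\begin{equation}\label{kdv}
u_t=u_3+uu_1
\end{equation}
the manifold is $2WW_2-W_1^2+(\frac23u-\lambda)W^2=0$, where $U=W_x$, and the substitution is $W=\varphi^2$. In the same way they obtained Lax pairs for two equations from the list of Svinolupov and Sokolov \cite{SvS}:
\begin{eqnarray}
u_t=u_3+\frac12u_1^3-\frac32u_1\sin^2u,\label{ss1}\\
u_t=u_3-\frac{3u_1u_2^2}{2(1+u_1^2)}+\frac12u_1^3.\label{ss2}
\end{eqnarray}
The method raises two questions:
\begin{itemize}
\item can a nonlinear invariant manifold always be linearized?
\item what is lost by restricting the search to quadratic forms?
\end{itemize}

Many further examples are now known, see \cite{HKh,HKd} and the survey \cite{HKS}. Khakimova \cite{Kh} described the manifolds of the KdV equation with $m=k=2$, and Zhang \cite{Zh} studied the order of the manifolds used in Lax pairs. In the language of \cite{KV}, equation (\ref{man}) is a finite-dimensional covering together with a shadow $U$ of a nonlocal symmetry. Igonin \cite{Ig} described the translation invariant coverings of the KdV and Krichever--Novikov equations by Lie algebra actions, without determining their shadows. To our knowledge the literature contains no linearization theorem for a general class of equations.

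We prove three statements. Theorem~\ref{T1} justifies the second step of the method for every equation (\ref{eq}), provided the form contains $U_m^2$. Theorem~\ref{T2}, which is the main result, answers the first question for integrable equations with no restriction on $m$, $k$ or the function $F$. Theorem~\ref{T3} shows that for (\ref{kdv})--(\ref{ss2}) a second order manifold is either solvable by quadratures or is a quadric.

In \S2 we formulate the integrability conditions, check them for (\ref{kdv})--(\ref{ss2}), and show by an example that some such conditions are necessary. Quadratic manifolds are treated in \S3 and arbitrary ones in \S4. The second order manifolds are classified in \S5.

\section{Integrability conditions and illustrative examples}

All functions are complex analytic and all statements are local, near a generic point. We work in a small polydisc, which may be shrunk finitely many times. Let $K$ be the field of {\it local} functions, that is, meromorphic functions of finitely many of the variables $x,t,u,u_1,\dots$ A local function is {\it autonomous} if it does not depend on $x$ and $t$ explicitly. The bar denotes the algebraic closure, $\dagger$ the formal adjoint, and $\res$ the coefficient of $D^{-1}$.

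In \S4 the following conditions are imposed on (\ref{eq}).
\begin{itemize}
\item[(A)] There is a recursion operator of order $r\geq1$ with autonomous coefficients,
\begin{equation}\label{R}
R=R_++\sum_{\alpha=1}^sg_\alpha D^{-1}\gamma_\alpha,\qquad D_tR=[f_*,R],
\end{equation}
where $R_+$ is a differential operator and the $g_\alpha$ are linearly independent symmetries.
\item[(B)] For some choice of the integration constants, the Lenard chains $\gamma_{\alpha0}=\gamma_\alpha$, $\gamma_{\alpha,j+1}=R^\dagger\gamma_{\alpha j}$ consist of autonomous local functions, and all these functions are linearly independent over $\mathbb C$.
\item[(C)] The variational derivatives of the canonical densities $\res R^{j/r}$, $j\geq1$, span an infinite-dimensional space.
\end{itemize}
By the Wronskian criterion, autonomous functions independent over $\mathbb C$ remain independent over any larger field of $D$-constants.

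Let $G$ be the monic differential operator of order $s$ annihilating the $g_\alpha$. The eigenvalue problem $RU=\mu U$ is the ordinary differential equation
\begin{equation}\label{L}
L_\mu U=0,\qquad L_\mu=G\circ(R-\mu).
\end{equation}
The operator $D_t(G)+Gf_*$ annihilates the symmetries $g_\alpha$, so it equals $G_1G$ for a differential operator $G_1$. Hence for any function $\mu=\mu(t)$
\begin{equation}\label{Lt}
D_t(L_\mu)+L_\mu f_*=G_1L_\mu-\mu'G .
\end{equation}
In particular, for constant $\mu$ equation (\ref{L}) is a linear invariant manifold.

\subsection{Korteweg--de Vries equation}
Here $R=D^2+\frac23u+\frac13u_1D^{-1}$, and (B) is the classical Lenard recursion. Setting $u_1=u_2=\dots=0$ turns $R$ into $D^2+\beta$ with $\beta=\frac23u$. It turns $\res R^{j-1/2}$ into a nonzero multiple of $\beta^j$, and its variational derivative into a nonzero multiple of $d\beta^j/du$. This gives (C). With $a=D^{-1}U$, the equation $L_\lambda U=0$ is equivalent to the system
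\begin{eqnarray}
U_x=b-\frac u3a,\qquad a_x=U,\qquad b_x=\Bigl(\lambda-\frac u3\Bigr)U,\label{sys0}\\
Q_\lambda=2ab-\lambda a^2-U^2,\qquad DQ_\lambda=0.\nonumber
\end{eqnarray}

\subsection{Equation (\ref{ss1})}
The recursion operator is \cite{HKP,HKh}
\[
R=D^2+u_1^2-\sin^2u-u_1D^{-1}\gamma,\qquad \gamma=u_2+\sin u\cos u .
\]
Condition (C) follows as above, with $\beta=-\sin^2u$. To check (B), write the chain as
\[
\gamma_0=\gamma,\quad Dp_{j+1}=u_1\gamma_j,\quad \gamma_{j+1}=(D^2+u_1^2-\sin^2u)\gamma_j+\gamma p_{j+1}.
\]
The series $w=\sum_{j\geq0}\gamma_j\lambda^{-j-1}$ and $p=1+\sum_{j\geq1}p_j\lambda^{-j}$ satisfy $Dp=u_1w$ and $\lambda w=(D^2+u_1^2-\sin^2u)w+\gamma p$. Put $z=Dw+u_1p$ and $h=p\cos u-w\sin u$. Then
\[
D(p^2+w^2)=2wz,\qquad Dh=-z\sin u,\qquad Dz=\lambda w-h\sin u,
\]
so $D$ annihilates $\lambda(p^2+w^2)+h^2-z^2$. The coefficient of $\lambda^{-j}$ in this series is $2p_{j+1}$ plus a local expression in the preceding $p_i$ and $\gamma_i$. By induction all $p_j$ and $\gamma_j$ can be chosen local and autonomous. The $\gamma_j=u_{2j+2}+\dots$ have distinct orders, and (B) follows.

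The equation $L_\lambda U=0$ is equivalent to
\begin{eqnarray}
\fl\qquad U_x=b\sin u-a\cos u,\qquad a_x=-\lambda U\cos u,\qquad b_x=(1+\lambda)U\sin u,\label{sys1}\\
\fl\qquad Q_\lambda=(1+\lambda)a^2+\lambda b^2-\lambda(1+\lambda)U^2,\qquad DQ_\lambda=0,\nonumber
\end{eqnarray}
where $D^{-1}(\gamma U)=u_1U+a\sin u+b\cos u$. For $\lambda=0$ the system is triangular in the variables $a$, $U\pm b$. For $\lambda=-1$ it is triangular in $b$, $U\pm ia$.

\subsection{Equation (\ref{ss2})}
Put $\omega=\sqrt{1+u_1^2}$. The recursion operator is \cite{HKP,HKh}
\[
R=D^2-\frac{2u_1u_2}{\omega^2}D+u_1\theta-u_1D^{-1}\theta_x,\qquad
\theta=\frac{u_3}{\omega^2}-\frac{u_1u_2^2}{\omega^4}+u_1 .
\]
Let $\tilde R$ and $\tilde\gamma_j$ be the operator and the chain of \S2.2 written for a variable $v$. Under the substitution $u_1=i\sin v$ we have
\[
R=D^{-1}\circ\cos v\circ\tilde R\circ(\cos v)^{-1}\circ D,\qquad \theta=i\tilde\gamma_0/\cos v .
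\]
Therefore the functions $iD(\tilde\gamma_j/\cos v)$, of orders $2j+4$, form the chain required in (B).

The canonical densities do not depend on $u$. Such a density has zero variational derivative in $u$ only if its variational derivative in $u_1$ is constant. Setting $u_2=u_3=\dots=0$ turns $R$ into $D^2+u_1^2$ and $\res R^{j-1/2}$ into a nonzero multiple of $u_1^{2j}$. This proves (C).

The equation $L_\lambda U=0$ is equivalent to
\begin{eqnarray}
U_x=\omega a,\qquad a_x=\lambda\omega U-u_1b,\qquad b_x=(1+\lambda)u_1a,\label{sys2}\\
Q_\lambda=(1+\lambda)(a^2-\lambda U^2)+b^2,\qquad DQ_\lambda=0,\nonumber
\end{eqnarray}
where $D^{-1}(\theta U_1)=\omega b-\lambda u_1U+u_2a/\omega$. For $\lambda=0$ the system is triangular in $a\pm ib$, $U$. For $\lambda=-1$ it is triangular in $b$, $U\pm ia$.

\medskip
{\bf Remark.} In all three examples $a$ and $b$ are linear forms in $U,U_1,U_2$, so $Q_\lambda=Q_\lambda[U]$ is a quadratic form in these variables. Call $\lambda$ {\it regular} if $Q_\lambda$ is nondegenerate. This excludes only $\lambda=0,-1$ for (\ref{ss1}) and (\ref{ss2}). For regular constant $\lambda$ we also have
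\begin{equation}\label{Qt}
D_tQ_\lambda=0 .
\end{equation}
Indeed, up to a change of the parameter the cones $Q_\lambda=0$ are the invariant manifolds found in \cite{HK}. Hence $D_tQ_\lambda=\kappa Q_\lambda$ with autonomous $\kappa$, and $\kappa$ is constant because $D$ and $D_t$ commute. The reflection $(x,t)\to(-x,-t)$, $(U,a,b)\to(U,-a,-b)$ preserves the equations and $Q_\lambda$ and reverses $D_t$. Thus $\kappa=0$.

\subsection{A manifold which lies in no linear one}
The equation $u_t=D(u^{-2}u_1)$ is reducible to the heat equation and has the recursion operator $D^2u^{-1}D^{-1}$ \cite{BK}, so it satisfies (A). Introduce the potential $v_x=u$, $v_t=u^{-2}u_1$. If $\phi(v,t)$ solves $\phi_t=\phi_{vv}$, then $W=u\phi$ solves $W_t=u^{-2}W_2-2u^{-3}u_1W_1$. Hence
\[
U=DW=u_1\phi+u^2\phi_v
\]
solves the linearized equation. Take $\phi=t^{-1/2}\exp(-v^2/4t)$. Eliminating $v$ gives an invariant manifold of the first order. It has no first integrals, since a function of $x,t,v,u,u_1,\dots$ annihilated by $D$ depends on $t$ only. On the other hand $U_j/\phi$ is a polynomial in $v$ of degree exactly $j+1$. So $U$ satisfies no linear ordinary differential equation with local coefficients, and condition (A) alone is not sufficient for linearization.

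\section{Linearization of the quadratic invariant manifolds}

In this section equation (\ref{eq}) is arbitrary.

\begin{theorem}\label{T1}
Let $H=\sum_{i,j=0}^m\alpha_{ij}U_iU_j$, $\alpha_{ij}\in K$, be a form of rank at least three with $\alpha_{mm}\neq0$, and let $H=0$ be an invariant manifold. Then on this manifold $y=(U,\dots,U_m)^T$ satisfies a consistent linear system $y_x=\mathsf Ay$, $y_t=\mathsf By$ with local coefficients. If $m=2$, a quadratic substitution reduces the manifold and the linearized equation to a consistent linear $2\times2$ system.
\end{theorem}

\pf Completing the square, write the manifold as $U_m=\ell+z$, $z^2=q$. Here $\ell$ is a linear form and $q$ a quadratic form in $U,\dots,U_{m-1}$. The rank of $q$ is at least two, so $q$ has no repeated factors. Differentiation gives
\begin{equation}\label{Dz}
Dz=\frac{q_1}{2z}+\frac12\frac{\partial q}{\partial U_{m-1}},
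\end{equation}
where $q_1$ is the quadratic form obtained from $Dq$ by replacing $U_m$ with $\ell$. By induction, for $j\geq1$,
\begin{equation}\label{poles}
U_{m+j}=c_jq_1^jz^{1-2j}+z^{2-2j}S_j,
\end{equation}
where $c_j$ is a nonzero number and $S_j\in K[U,\dots,U_{m-1},z]$.

Suppose that some prime factor of $q$ does not divide $q_1$. Let $\nu$ be the order of vanishing along this factor, normalized by $\nu(z)=1$. Then $\nu(U_{m+j})=1-2j$ by (\ref{poles}), and hence $\nu(D^mf_*U)=1-2n$. For $i<m$ we have $\nu(D_tU_i)=\nu(D^if_*U)\geq3-2n$, since $n\geq2$. Therefore
\[
\nu\bigl(D_t(\ell+z)\bigr)=\nu\Bigl(D_t\ell+\frac{D_tq}{2z}\Bigr)\geq2-2n .
\]
This contradicts the invariance condition $D^mf_*U=D_t(\ell+z)$.

Thus $q_1=\kappa q$ with $\kappa\in K$, and (\ref{Dz}) is linear in $U,\dots,U_{m-1},z$. The $K$-span of $U,\dots,U_m$ is then closed under $D$, and by (\ref{lin}) also under $D_t$. This defines $\mathsf A$ and $\mathsf B$. The components of $y$ are linearly independent over $K$, so $[D,D_t]y=0$ implies $D_t\mathsf A-D\mathsf B+[\mathsf A,\mathsf B]=0$.

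For $m=2$ factorize $q=l_1l_2$ into independent linear forms and put
\[
l_1=\varphi^2,\qquad l_2=\psi^2,\qquad z=\varphi\psi .
\]
Let $\partial$ be $D$ or $D_t$. We have shown that $\partial l_i=a_il_1+b_iz+e_il_2$ with local coefficients, and that $\partial z$ is a quadratic form in $\varphi,\psi$. But $2\partial z=(\psi/\varphi)\partial l_1+(\varphi/\psi)\partial l_2$ contains the terms $e_1\psi^3/\varphi$ and $a_2\varphi^3/\psi$. Hence $e_1=a_2=0$ and
\[
\partial\varphi=\frac12(a_1\varphi+b_1\psi),\qquad \partial\psi=\frac12(b_2\varphi+e_2\psi).
\]
Consistency follows as before. \epf

{\bf Remark.} Equations which become linear after differentiation go back to Appell \cite{Ap}, see also \cite{FS}. Theorem~\ref{T1} says that invariance forces this property. The assumption $\alpha_{mm}\neq0$ cannot be dropped. For $u_t=u_5$ the manifold $4UU_2=3U_1^2$ is invariant, and its solutions $(c_1x+c_2)^4$ span a space of dimension five.

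\section{Linearization of the invariant manifolds of arbitrary order}

Let $M\supset K$ be the field of meromorphic functions on the manifold (\ref{man}). They depend on $x,t,U,\dots,U_{m-1}$ and finitely many $u_j$, and $D$, $D_t$ are commuting derivations of $M$. A {\it first integral} is a function annihilated by both. We call the manifold {\it minimal} if, even locally, all its first integrals are constant.

We use the usual correspondence between operators and modules \cite{PS}. The irreducible factors of $P\in\bar K[D]$ correspond to the composition factors of the module $\bar K[D]/\bar K[D]P$, and two factors are {\it equivalent} if their modules are isomorphic.

\begin{theorem}\label{T2}
Near a generic point every invariant manifold is fibred by the level sets of its first integrals into minimal ones. Let equation (\ref{eq}) satisfy {\rm(A)--(C)} and let (\ref{man}) be minimal. Then the following holds.
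\begin{itemize}
\item[\rm(a)] The function $U$ satisfies a linear equation $PU=0$ with a monic $P\in K[D]$. For $P$ of the least possible order $N$ this equation is an invariant manifold.
\item[\rm(b)] For generic fixed $x,t,u,u_1,\dots$ the manifold (\ref{man}) is locally an orbit of a linear Lie group in the space of the variables $U,\dots,U_{N-1}$.
\item[\rm(c)] Each irreducible factor of $P$ is equivalent to $D$ or to a factor of $L_\mu$, where $\mu$ depends at most on $t$.
\item[\rm(d)] If $P$ is irreducible over $\bar K$ and $N\geq2$, then $L_\lambda U=0$ for a constant $\lambda$.
\end{itemize}
\end{theorem}

The proof runs as follows. The Fr\'echet derivative $\Lambda$ of $U$ with respect to $u$ has only finitely many nonlocal terms. Comparing $\Lambda$ with $R$, we show that these terms are removed by one differential operator $P_1$ with local coefficients. Then $P_1U$ is a local function.

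\subsection{Fr\'echet derivative and the first integrals}

Let $d$ be the differential at fixed $x,t$. Let $\Omega$ be the $M$-space with the basis $du_j$ $(j\geq0)$, $dU_i$ $(i<m)$, and let $\Omega_0$ be the span of the $du_j$. The derivations $D$ and $D_t$ act on $\Omega$ as Lie derivatives. As an $M[D]$-module, $\Omega$ is generated by $du$ and $dU$ with the single relation
\[
A\,dU=B\,du,\qquad A=D^m-\sum_iF_{U_i}D^i,\quad B=\sum_jF_{u_j}D^j .
\]
So there is a unique $M[D]$-linear map $\zeta\mapsto\zeta_*$ from $\Omega$ to the formal series $M((D^{-1}))$ such that
\[
(du)_*=1,\qquad (dU)_*=\Lambda:=A^{-1}B .
\]
For $a\in M$ put $a_*=(da)_*$. On $K$ this is the usual Fr\'echet derivative. The expansion
\[
a_*=(\mbox{differential operator})+\sum_{j\geq1}\xi_j(a)D^{-j}
\]
defines vector fields $\xi_j$. They are {\it vertical}, that is, combinations of the $\partial/\partial U_i$.

Since $\Omega/\Omega_0$ is finite-dimensional, every form satisfies $S_1\zeta=S_2\,du$ for some $S_1,S_2\in M[D]$ with $S_1\neq0$. Then $\zeta_*=S_1^{-1}S_2$. Applying $D_t$ to this relation we find
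\begin{equation}\label{tstar}
(D_t\zeta)_*=D_t(\zeta_*)+\zeta_*f_* .
\end{equation}
The kernel $T$ of the map $\zeta\mapsto\zeta_*$ consists of the forms annihilated by a nonzero differential operator. It is invariant under $D$ and $D_t$, and $T\cap\Omega_0=0$. A form vanishes on all the $\xi_j$ exactly when it lies in $T\oplus\Omega_0$. Hence
\begin{equation}\label{rank}
\dim_M\mathrm{span}\{\xi_j\}=m-p,\qquad p=\dim_MT .
\end{equation}
The next lemma is a version of the accessibility criterion of control theory \cite{AMP}.

\begin{lemma}\label{L1}
Near a generic point $T$ is spanned by the differentials of $p$ first integrals. Their common level sets are minimal invariant manifolds of order $m-p$.
\end{lemma}

\pf Consider finite combinations $\xi$ of the fields $\partial/\partial u_j$ and $\partial/\partial U_i$. Let $\Sigma$ consist of those $\xi$ which annihilate $T$ and whose Lie derivative preserves $T$. It is an $M$-space closed under $\xi\mapsto[D,\xi]$, and it contains $\partial/\partial u_j$ for all large $j$. Its annihilator in $\Omega$ is therefore finite-dimensional and $D$-invariant, so it lies in $T$. Thus $\Sigma$ is the whole annihilator of $T$, which is the Frobenius condition. Locally $T$ has a basis $dz_1,\dots,dz_p$.

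As $T$ is invariant, $Dz_i$ and $D_tz_i$ are functions of $x,t,z_1,\dots,z_p$. In these $p+2$ variables the commuting fields $D$ and $D_t$ have $p$ independent common integrals, whose differentials span $T$. Conversely, the differential of any first integral lies in $T$. So minimality means $p=0$.

Since $T\cap\Omega_0=0$, a level set has dimension $m-p$ for fixed $x,t,u_j$. If on this set some $U_j$ is a function of the preceding $U_i$ and the local variables, then so are all higher derivatives. Hence the level set has the form (\ref{man}) with order $m-p$. The $\xi_j$ are tangent to it. They restrict to its own fields $\xi_j$, because the relation $A\,dU=B\,du$ persists. By (\ref{rank}) the level set is minimal. \epf

This proves the first assertion of Theorem~\ref{T2}. From now on the manifold is minimal.

\begin{lemma}\label{L2}
{\rm(i)} If $a\in M$ and $a_*$ is a differential operator, then $a\in K$.

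{\rm(ii)} If $Da=0$, then $a$ is a function of $t$.

{\rm(iii)} If autonomous local functions $h_0,\dots,h_m$ belong to $DM$, then their variational derivatives are linearly dependent over $\mathbb C$.
\end{lemma}

\pf By (\ref{rank}) the $\xi_j$ span all vertical fields, which gives (i). If $Da=0$, then $da\in T=0$, which gives (ii). In (iii) let $h_i=Dp_i$ and $e_i=\delta h_i/\delta u$. The negative part of $(p_i)_*=D^{-1}(h_i)_*$ is $D^{-1}\circ e_i$, so $\xi_{j+1}(p_i)=(-D)^je_i$. The fields $\xi_1,\dots,\xi_{m+1}$ are linearly dependent over $M$. Hence the Wronskian of $e_0,\dots,e_m$ vanishes. \epf

All the derivations involved extend uniquely to $\bar M$, and (i) remains true for $\bar M$ and $\bar K$. Elements of $M$ dependent over $\bar K$ are dependent over $K$, since $K$ is the field of constants of the $\partial/\partial U_i$.

We shall need the fields $\xi_j$ explicitly for a column $y$ of functions satisfying $Dy=\mathsf Ay$, where $\mathsf A$ is a matrix over $\bar K$. Put $\nabla_x=D-\mathrm{ad}\,\mathsf A$. For any matrix $\mathsf X$ over $\bar K$,
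\[
(D-\mathsf A)\circ\mathsf Xy=(\nabla_x\mathsf X)y+\mathsf Xy\,D .
\]
Using this identity to solve $(D-\mathsf A)y_*=\sum_j\mathsf A_{u_j}y\,D^j$, we see that all coefficients of $y_*$ are linear forms in $y$ over $\bar K$, and that
\begin{equation}\label{char}
\xi_j(y)=\bigl((-\nabla_x)^{j-1}\mathsf C\bigr)y,\qquad \mathsf C=\sum_j(-\nabla_x)^j\mathsf A_{u_j}.
\end{equation}
The matrix $\mathsf C$ is the characteristic element of Marvan \cite{Ma} and Sakovich \cite{Sa}.

\subsection{Formal symmetries with the coefficients on the manifold}

Put $\nabla_t=D_t-\mathrm{ad}\,f_*$ and $\rho=R^{1/r}$. Then $\nabla_t$ is a derivation of $M((D^{-1}))$ and $\nabla_t\rho=0$. For series with autonomous local coefficients the following fact is standard \cite{MSS}. For coefficients in $M$ we derive it from condition (C).

\begin{lemma}\label{L3}
If $Z\in M((D^{-1}))$ and $\nabla_tZ=0$, then $Z=\sum_jc_j\rho^j$ with $c_j\in\mathbb C$.
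\end{lemma}

\pf If $X=a\rho^j+\dots$, then the terms of order $n+j-1$ in $\nabla_tX$ come only from $-nf_{u_n}D(a)D^{n-1}\rho^j$. So if $\nabla_tX$ has smaller order, then $a=a(t)$ by Lemma~\ref{L2}(ii). The order of $\nabla_tf_*$ is at most $n$. Applying this observation repeatedly to the autonomous operator $f_*$, we obtain a polynomial $\Pi$ in $\rho$ with constant coefficients such that $f_*-\Pi$ has order at most one.

Suppose the lemma fails. Subtract finitely many terms $c_j\rho^j$ from $Z$ and multiply by a power of $\rho$. We get $Y=c(t)+O(D^{-1})$ with $\nabla_tY=0$ and $c'\neq0$. For any function $a(t)$ define
\[
Y_a=\sum_{j\geq0}\frac{a_j}{j!}(Y-c)^j,\qquad a_0=a,\quad a_{j+1}=a_j'/c' .
\]
Functions of $t$ commute with all series. Since $\nabla_ta_j=c'a_{j+1}$ and $\nabla_t(Y-c)=-c'$, we have $\nabla_tY_a=0$. Also $Y_a=a+O(D^{-1})$, and therefore
\[
[\Pi,Y_a]=D_tY_a-[f_*-\Pi,Y_a]=a'+O(D^{-1}).
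\]
Every solution of $\nabla_tX=0$ has the form $X=b(t)\rho^j+\dots$ If $a'=b$, then $X-[\Pi,Y_a\rho^j]$ is a solution of lower order. Starting from $X=\rho^j$, after finitely many steps we represent $\rho^j$ as a commutator plus $O(D^{-2})$. The residue of a commutator is a total derivative \cite{Ad}, so $\res\rho^j\in DM$. By (C) we can take $m+1$ such residues with independent variational derivatives. This contradicts Lemma~\ref{L2}(iii). \epf

For $a\in K$ let $a^U=a_*(U)$, and apply this operation to series coefficientwise. It is a derivation from $K$ to $M$ commuting with $D$ and $D_t$. From (\ref{R}) we get $\nabla_t(R^U)=[(f_*)^U,R]$. Next take the Fr\'echet derivative of $D_tU=f_*U$. By (\ref{tstar}) and the symmetry of the second derivatives of $f$, this gives $\nabla_t\Lambda=(f_*)^U$. Consequently
\begin{equation}\label{Z}
Z=R^U-[\Lambda,R]
\end{equation}
satisfies $\nabla_tZ=0$. By Lemma~\ref{L3} the coefficients of $Z$ are local and $[Z,R]=0$.

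\subsection{Nonlocal parts of the operators}

In this subsection only the derivation $D$ is used. The field $\mathbf k$ of $D$-constants of $\bar M$ is the algebraic closure of the field of functions of $t$, so $\mathbf k\subset\bar K$. Let $E\supset\bar M$ be a differential field with the same constants in which every linear ordinary differential equation has a fundamental system of solutions. Such a field is obtained as a union of successive Picard--Vessiot extensions \cite{PS}. Fix a $\mathbf k$-linear right inverse $\int$ of $D$ on $E$.

We recall the calculus of weakly nonlocal operators \cite{MN,Ca}. These are the series $X=X_++\sum v_iD^{-1}w_i$ over $E$ with a finite sum. They act on $E$, with $\int$ in place of $D^{-1}$. By the Wronskian criterion the tensor
\[
\langle X\rangle=\sum v_i\otimes w_i\in E\otimes_{\mathbf k}E
\]
depends only on $X$. Let $\supp X$ be the smallest subspace $S$ with $\langle X\rangle\in S\otimes E$. The identity $D^{-1}aD^{-1}=(\int a)D^{-1}-D^{-1}(\int a)$ shows that these operators form a ring, and that
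\begin{equation}\label{comm}
\fl\quad\langle[X,R]\rangle=\sum_i\bigl(v_i\otimes R^\dagger w_i-Rv_i\otimes w_i\bigr)
+\sum_\alpha\bigl(Xg_\alpha\otimes\gamma_\alpha-g_\alpha\otimes X^\dagger\gamma_\alpha\bigr).
\end{equation}
By variation of constants $A^{-1}$ is weakly nonlocal over $E$. Hence so are $\Lambda$ and $Z$. Denote by $\Gamma_0$ the $\mathbf k$-span of the $\gamma_\alpha$, and by $\Gamma$ that of all the $\gamma_{\alpha j}$.

\begin{lemma}\label{L4}
Let a $\mathbf k$-subspace $\mathcal N\subset E$ contain the $g_\alpha$ and satisfy $R\mathcal N\subset\mathcal N$. Let $X$ be weakly nonlocal and
\begin{equation}\label{hyp}
\langle[X,R]\rangle\in\mathcal N\otimes E+E\otimes\Gamma_0 .
\end{equation}
Then either $\supp X\subset\mathcal N$, or there are $v\in\supp X$ and $\mu\in\mathbf k$ such that $v\notin\mathcal N$ and $Rv-\mu v\in\mathcal N$.
\end{lemma}

\pf Let $\tau$ be the image of $\langle X\rangle$ in $(E/\mathcal N)\otimes E$. By (\ref{comm}) and (\ref{hyp}),
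\begin{equation}\label{pencil}
(R\otimes1-1\otimes R^\dagger)\tau\in(E/\mathcal N)\otimes\Gamma_0 .
\end{equation}
We have $R^\dagger\gamma_{\alpha j}\equiv\gamma_{\alpha,j+1}$ modulo $\Gamma_0$, so $\Gamma$ is invariant under $R^\dagger$.

Suppose that the image of $\tau$ in $(E/\mathcal N)\otimes(E/\Gamma)$ is nonzero. Write it as $\sum v_i\otimes w_i$ with both families linearly independent. The $v_i$ lie in the image of $\supp X$, and (\ref{pencil}) gives $\sum Rv_i\otimes w_i=\sum v_i\otimes R^\dagger w_i$. So the span of the $v_i$ is invariant under $R$ and contains an eigenvector. This is the second alternative.

Otherwise $\tau=\sum_\alpha\sum_{j\leq J}v_{\alpha j}\otimes\gamma_{\alpha j}$. By (B) we may compare the coefficients of $\gamma_{\alpha,J+1}$ in (\ref{pencil}), which gives $v_{\alpha J}=0$. Descending in $J$ we get $\tau=0$. \epf

\subsection{Proof of Theorem~\ref{T2}}

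Call a $\bar K[D]$-module {\it admissible} if it is finite-dimensional over $\bar K$ and each of its composition factors is the trivial module $\bar K$ or corresponds to a factor of some $L_\mu$, $\mu\in\mathbf k$. Submodules, quotients and extensions of admissible modules are admissible.

Let $\mathcal N$ consist of all $v\in E$ for which $\bar K[D]v$ is admissible. It is a $\bar K[D]$-module containing $\bar K$. If $Dv\in\mathcal N$ or $L_\mu v\in\mathcal N$, then $v\in\mathcal N$. The first property gives $R\mathcal N\subset\mathcal N$. The second excludes the second alternative of Lemma~\ref{L4}, because $L_\mu v=G(Rv-\mu v)$.

Apply Lemma~\ref{L4} to $X=Z$. Since $[Z,R]=0$, we get $\supp Z\subset\mathcal N$. By (\ref{Z}),
\begin{equation}\label{LR}
\langle[\Lambda,R]\rangle=\sum_\alpha\bigl(g_\alpha^U\otimes\gamma_\alpha+g_\alpha\otimes\gamma_\alpha^U\bigr)-\langle Z\rangle .
\end{equation}
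So $X=\Lambda$ also satisfies (\ref{hyp}), and $\supp\Lambda\subset\mathcal N$.

Let $v_i$ be a basis of $\supp\Lambda$, and let $P_1$ generate the left ideal of the operators in $\bar K[D]$ annihilating all the $v_i$. The module $\bar K[D]/\bar K[D]P_1$ embeds into $\bigoplus_i\bar K[D]v_i$, so it is admissible. The operator $P_1\Lambda$ has no nonlocal part, and $(P_1U)_*$ differs from it by a differential operator. Lemma~\ref{L2}(i) gives
\[
P_1U\in\bar K .
\]
Hence the module $\mathcal V=\bar K[D]U$ is admissible. This proves the existence of $P$ and statement (c). The consistency condition of $PU=0$ with (\ref{lin}) reduces to a linear form in $U,\dots,U_{N-1}$ with local coefficients. It vanishes on (\ref{man}), so it is zero by the choice of $N$. This proves (a).

Now take $y=(U,\dots,U_{N-1})^T$ in (\ref{char}). The $\xi_j$ are restrictions of linear vector fields on the $y$-space. These fields and their commutators are tangent to (\ref{man}), and by (\ref{rank}) they span its tangent space at a generic point. The group of the matrix Lie algebra which they generate is therefore locally transitive on (\ref{man}). This proves (b).

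In (d) the module $\mathcal V$ is simple and $N\geq2$, so $\mathcal V\cap\bar K=0$. The coefficients of $R^U$ lie in $\mathcal V$, and by the end of \S4.1 so do those of $\Lambda$. Thus the coefficients of $Z$ lie both in $\mathcal V$ and in $K$, and $Z=0$.

Define $\mathcal N_0$ in the same way as $\mathcal N$, allowing only trivial composition factors. It contains the $g_\alpha$ and is invariant under $R$. By (\ref{LR}), Lemma~\ref{L4} applies to $\Lambda$ and $\mathcal N_0$. We have $\supp\Lambda\neq0$ because $U\notin K$. From $PU=0$ it follows that $P\Lambda$ is differential, so $P$ annihilates $\supp\Lambda$. Hence every nonzero $v\in\supp\Lambda$ generates a module isomorphic to $\mathcal V$, and this module meets $\mathcal N_0$ only in zero. The second alternative of the lemma must hold, and it gives such a $v$ with
\[
L_\mu v\in\mathcal N_0\cap\bar K[D]v=0 .
\]
Thus $P$ is a right divisor of $L_\mu$, and $L_\mu U=0$. Applying (\ref{Lt}) to $U$ we find $\mu'GU=0$. The kernel of $G$ lies in $\bar K$, so $GU\neq0$ and $\mu$ is constant. \epf

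\section{Classification of the second order invariant manifolds}

We return to the examples of \S2. No assumption is made on the form of $F$ or on the number of derivatives of $u$ in it.

\begin{theorem}\label{T3}
For each of the equations (\ref{kdv})--(\ref{ss2}) a minimal invariant manifold of order $m\leq2$ is of one of two kinds.
\begin{itemize}
\item[\rm(i)] The operator $P$ is a product of first order operators over $\bar K$, so that $U$ is found by quadratures.
\item[\rm(ii)] The order is two and the manifold is the quadric
\begin{equation}\label{quadric}
Q_\lambda[U-\sigma]=c,
\end{equation}
where $\lambda$ is a regular constant, $c\in\mathbb C$ and $\sigma$ is a local symmetry.
\end{itemize}
Conversely, every quadric (\ref{quadric}) is an invariant manifold.
\end{theorem}

\pf The converse follows from $DQ_\lambda=0$ and (\ref{Qt}). The direct statement is proved in four steps.

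{\it 1. The factors of $L_\mu$.} If $\mu$ is not regular, the systems of \S2 are triangular. If $\mu$ is regular, the system has a skew-symmetric matrix in a basis orthonormal for $Q_\mu$. Suppose it is reducible. Passing to the orthogonal complement if necessary, we find an invariant line. An isotropic line and its complement form an invariant flag. The complement of a non-isotropic line splits into two invariant isotropic lines. So either all factors of $L_\mu$ have order one, or $L_\mu$ is irreducible and corresponds to a skew-symmetric $3\times3$ system.

By Theorem~\ref{T2}(c), the module $\mathcal V$ has a basis in which the matrix of $D$ is block triangular, each diagonal block being of size one or one of these irreducible skew-symmetric blocks. If all blocks have size one, we are in case (i). Assume that there is a block of size three.

{\it 2. The rotation subalgebra.} Let $\mathfrak h$ be the Lie algebra over $\bar K$ generated by the $\xi_j$. By (\ref{char}) it acts on $\mathcal V$ by matrices of the same block form. The action is faithful, since $\mathcal V$ contains all the $U_i$.

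The characteristic element of a block of size three is nonzero. Indeed, for (\ref{sys0}) and (\ref{sys1}) it equals $\mathsf A_u$, and for (\ref{sys2}) it contains the term $-u_2\mathsf A_{u_1u_1}$. The matrices $\nabla_x^j\mathsf C$ therefore span a nonzero $\nabla_x$-invariant subspace of $so_3(\bar K)$. The adjoint and the vector representations of $so_3$ are isomorphic and the block is irreducible, so this subspace is the whole $so_3(\bar K)$.

By Levi's theorem $\mathfrak h$ contains a subalgebra $\mathfrak s\cong so_3(\bar K)$ mapping onto this block. On each block $\mathfrak s$ acts trivially or by the vector representation. By complete reducibility $\mathcal V$ has a basis consisting of $\mathfrak s$-invariant functions and of the components of three-vectors $y^1,\dots,y^l$, $l\geq1$. For a suitable basis $\eta_1,\eta_2,\eta_3$ of $\mathfrak s$ we have $\eta_i(y^j)=e_i\times y^j$, where the $e_i$ are the coordinate vectors.

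{\it 3. The quadric.} The vectors $e_i\times y^1$ span a plane. Hence $m=2$, the $\eta_i$ span all vertical fields, and every $\mathfrak s$-invariant function lies in $\bar K$. There is a relation $\sum w_i\eta_i=0$ with a nonzero $w\in\bar M^3$. It gives $w\times y^j=0$ for all $j$, so $y^j=\kappa_jy^1$. Applying $\eta_i$ we see that the $\kappa_j$ are invariant, and so belong to $\bar K$. The basis is independent over $\bar K$, and therefore $l=1$.

Write $y=y^1$ and let $\mathcal V_1$ be the span of its components. Then $\mathcal V\subset\bar K\oplus\mathcal V_1$, and $y\cdot y=c_0\in\bar K$. Two components of $y$ are functionally independent in $U,U_1$. So every polynomial relation for $y$ over $\bar K$ is a multiple of the irreducible polynomial $y\cdot y-c_0$. For $\partial=D$ or $D_t$ we have $\partial y=\mathsf Xy+h$, with a matrix $\mathsf X$ and a vector $h$ over $\bar K$. Thus
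\[
2y\cdot\mathsf Xy+2h\cdot y-\partial c_0=0 .
\]
A quadratic multiple of $y\cdot y-c_0$ has no linear terms, so $h=0$. We conclude that $\mathcal V_1$ is invariant under $D$ and $D_t$.

{\it 4. Identification.} Write $U=\sigma+V$ with $\sigma\in\bar K$ and $0\neq V\in\mathcal V_1$. Both summands of $\bar K\oplus\mathcal V_1$ are invariant, so $\sigma$ and $V$ solve (\ref{lin}) separately. After shrinking the polydisc, $\sigma$ is a local symmetry and $V$ satisfies a minimal invariant manifold.

The module $\mathcal V$ has a composition factor of dimension three, and $\dim\mathcal V/\mathcal V_1\leq1$. Hence $\mathcal V_1$ is simple and is generated by $V$. Theorem~\ref{T2}(d) gives $L_\lambda V=0$ with a constant $\lambda$. The operator $L_\lambda$ is then irreducible, so $\lambda$ is regular. By (\ref{Qt}) the function $Q_\lambda[V]$ is a first integral, and by minimality it is constant. \epf

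{\bf Remark.} A second order manifold which is not minimal is fibred into manifolds of kind (i). Quadrics with $c\neq0$ occur as examples in \cite{HKh,HKd}; the content of the theorem is that the list (\ref{quadric}) is complete. The quadric (\ref{quadric}) is invariant under the scaling of $U$ only if $\sigma=0$ and $c=0$. These cones are exactly the manifolds of \cite{HK}.

\section*{Conclusions}

The linearization observed in the examples of \cite{HK} is a general property of invariant manifolds. For the method of constructing Lax pairs this has three consequences:
\begin{itemize}
\item once an irreducible quadratic manifold containing $U_m^2$ is found, the linear system follows by one differentiation, and for $m=2$ the substitution is obtained by factorizing the radicand;
\item under conditions (A)--(C) every minimal manifold, of any order and any nonlinearity, is a group orbit in a linear one, whose nontrivial irreducible parts come from the eigenvalue problem for the recursion operator;
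\item for equations (\ref{kdv})--(\ref{ss2}) the quadrics exhaust the second order manifolds not solvable by quadratures.
\end{itemize}

The results are local and concern scalar evolution equations. We have not listed the manifolds of kind (i) in Theorem~\ref{T3}. The lattices considered in \cite{HK} would require a separate treatment.

\section*{References}
\begin{thebibliography}{99}
\bibitem{HKP} Habibullin I T, Khakimova A R and Poptsova M N 2016 On a method for constructing the Lax pairs for nonlinear integrable equations {\it J. Phys. A: Math. Theor.} {\bf 49} 035202
\bibitem{HK} Habibullin I T and Khakimova A R 2017 On a method for constructing the Lax pairs for integrable models via a quadratic ansatz {\it J. Phys. A: Math. Theor.} {\bf 50} 305206
\bibitem{HKS} Habibullin I T, Khakimova A R and Smirnov A O 2021 Generalized invariant manifolds for integrable equations and their applications {\it Ufa Math. J.} {\bf 13}(2) 135--151
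\bibitem{SvS} Svinolupov S I and Sokolov V V 1982 Evolution equations with nontrivial conservation laws {\it Funct. Anal. Appl.} {\bf 16} 317--319
\bibitem{HKh} Habibullin I T and Khakimova A R 2017 Invariant manifolds for the hyperbolic type integrable equations and their applications, arXiv:1703.09897
\bibitem{HKd} Habibullin I T and Khakimova A R 2017 On a direct algorithm for constructing recursion operators and Lax pairs for integrable models, arXiv:1710.08626
\bibitem{Kh} Khakimova A R 2018 On description of generalized invariant manifolds for nonlinear equations {\it Ufa Math. J.} {\bf 10}(3) 106--116
\bibitem{Zh} Zhang Z-Y 2018 An upper order bound of the invariant manifold in Lax pairs of a nonlinear evolution partial differential equation, arXiv:1811.05128
\bibitem{KV} Krasil'shchik I S and Vinogradov A M 1989 Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations {\it Acta Appl. Math.} {\bf 15} 161--209
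\bibitem{Ig} Igonin S 2006 Coverings and fundamental algebras for partial differential equations {\it J. Geom. Phys.} {\bf 56} 939--998
\bibitem{BK} Bluman G and Kumei S 1980 On the remarkable nonlinear diffusion equation $(\partial/\partial x)[a(u+b)^{-2}(\partial u/\partial x)]-(\partial u/\partial t)=0$ {\it J. Math. Phys.} {\bf 21} 1019--1023
\bibitem{Ap} Appell P 1889 Sur les invariants de quelques \'equations diff\'erentielles {\it J. Math. Pures Appl.} (4) {\bf 5} 361--423
\bibitem{FS} Ferapontov E V and Svirshchevskii S R 2007 Ordinary differential equations which linearize on differentiation {\it J. Phys. A: Math. Theor.} {\bf 40} 2037
\bibitem{PS} van der Put M and Singer M F 2003 {\it Galois Theory of Linear Differential Equations} (Berlin: Springer)
\bibitem{AMP} Aranda-Bricaire E, Moog C H and Pomet J-B 1995 A linear algebraic framework for dynamic feedback linearization {\it IEEE Trans. Automat. Control} {\bf 40} 127--132
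\bibitem{Ma} Marvan M 1993 On zero-curvature representations of partial differential equations {\it Differential Geometry and Its Applications} (Opava: Silesian University) pp 103--122
\bibitem{Sa} Sakovich S Yu 1995 On zero-curvature representations of evolution equations {\it J. Phys. A: Math. Gen.} {\bf 28} 2861--2869
\bibitem{MSS} Mikhailov A V, Shabat A B and Sokolov V V 1991 The symmetry approach to classification of integrable equations {\it What is Integrability?} ed V E Zakharov (Berlin: Springer) pp 115--184
\bibitem{Ad} Adler M 1979 On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg--de Vries type equations {\it Invent. Math.} {\bf 50} 219--248
\bibitem{MN} Maltsev A Ya and Novikov S P 2001 On the local systems Hamiltonian in the weakly non-local Poisson brackets {\it Physica D} {\bf 156} 53--80
\bibitem{Ca} Carpentier S 2016 A sufficient condition for a rational differential operator to generate an integrable system, arXiv:1605.03472
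\end{thebibliography}

\end{document}
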